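\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,enumerate}
\numberwithin{equation}{section}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\renewcommand\Re{\operatorname{Re}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mat}{\mathbf}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\D}{\mathcal{D}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Linear statistics of heavy-tailed non-Hermitian matrices]{Central limit theorem for linear eigenvalue statistics of heavy-tailed non-Hermitian random matrices}
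\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a central limit theorem for linear eigenvalue statistics of $N\times N$ matrices with iid real or complex entries whose tails decay like $t^{-\alpha}$, for every $0<\alpha<4$ with $\alpha\neq2$. The test functions need only two derivatives, and the entries need not be centered, symmetric, or continuously distributed. The fluctuations have order $\sqrt N$ for $\alpha<2$ and $N^{1-\alpha/4}$ for $2<\alpha<4$. In both regimes the Gaussian free field of the light-tailed theory is replaced by a radial Gaussian field. We identify its covariance and determine exactly which test functions have positive limiting variance.
\end{abstract}

\maketitle

\section{Introduction}

The eigenvalues of a large non-Hermitian matrix with independent entries are very rigid when the entries have enough moments: a sum of $N$ smooth functions of the eigenvalues has fluctuations of order one. This paper describes the fluctuations when the entries have a power tail and the fourth moment is infinite.

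\subsection{Classical ensembles}

\begin{definition}[iid random matrix]
An \emph{iid random matrix} of size $N$ with atom variable $\xi$ is a matrix $\mat Y_N=(y_{ij})_{i,j=1}^N$ of independent copies of the complex (possibly real) random variable $\xi$.
\end{definition}

For an $N\times N$ matrix $\mat M$ with eigenvalues $\lambda_1,\dots,\lambda_N$, write
$$\mu_{\mat M}:=\frac1N\sum_{i=1}^N\delta_{\lambda_i},\qquad \tr f(\mat M):=\sum_{i=1}^Nf(\lambda_i).$$
The law of large numbers for these sums goes back to Girko \cite{Gi}. Its final form is the following.

\begin{theorem}[Circular law; Tao--Vu \cite{TV2}]
If $\xi$ has mean zero and variance one, then $\mu_{\mat Y_N/\sqrt N}$ converges weakly, almost surely, to the uniform distribution on the unit disk $\mathbb U$.
\end{theorem}

\subsection{Fluctuations of linear eigenvalue statistics}

The first central limit theorems for general entries concerned analytic test functions. Rider and Silverstein \cite{RS} treated complex entries, and Nourdin and Peccati \cite{NP} treated real entries and polynomials. O'Rourke and Renfrew \cite{OR} treated real elliptic matrices, a class containing real iid matrices, under $6+\tau$ moments.

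Analytic functions only detect the spectrum from outside. Rider and Vir\'ag \cite{RV} showed that for complex Gaussian entries the fluctuations inside the disk form a Gaussian free field. This was extended to non-Gaussian entries in the following theorem; see \cite{CES2} for real entries and \cite{CEK1,CEK2} for recent refinements.

\begin{theorem}[Cipolloni--Erd\H os--Schr\"oder \cite{CES1}]\label{thm:ces}
Suppose that $\E\xi=\E\xi^2=0$, that $\E|\xi|^2=1$, and that all moments of $\xi$ are finite. Let $f\in H^{2+\delta}(\C)$ be real and compactly supported. Then $\tr f(\mat Y_N/\sqrt N)$, centered by its mean, converges to a Gaussian variable with variance
$$\frac1{4\pi}\int_{\mathbb U}|\nabla f|^2+\frac12\|f\|^2_{\dot H^{1/2}(\partial\mathbb U)}+(\E|\xi|^4-2)\left(\frac1\pi\int_{\mathbb U}f-\frac1{2\pi}\int_0^{2\pi}f(e^{i\theta})\,d\theta\right)^2.$$
\end{theorem}

The last term shows that this theorem cannot survive the loss of the fourth moment, although the circular law does.

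\subsection{Heavy-tailed random matrices}

Suppose now that $\Prob(|\xi|>t)\sim c_0t^{-\alpha}$. For $\alpha<2$ the circular law itself changes.

\begin{theorem}[Bordenave--Caputo--Chafa\"\i{} \cite{BCC}]
Let $0<\alpha<2$. Assume also that $\xi$ has a bounded density on $\mathbb R$ or $\C$, and that the law of $\xi/|\xi|$ given $|\xi|>t$ converges as $t\to\infty$. Then $\mu_{\mat Y_N/(c_0N)^{1/\alpha}}$ converges weakly, almost surely, to a rotation invariant probability measure depending only on $\alpha$.
\end{theorem}

For Hermitian matrices the heavy-tailed fluctuations are known. Benaych-Georges, Guionnet and Male \cite{BGM} proved a central limit theorem at scale $\sqrt N$ for $\alpha<2$. Benaych-Georges and Maltsev \cite{BM} proved one at scale $N^{1-\alpha/4}$ for $2<\alpha<4$, for linear combinations of resolvents. Both proofs use resolvents at a fixed distance from the spectrum. For non-Hermitian matrices this is not enough: Girko's formula involves all singular values of the shifted matrix, down to the smallest.

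The existing non-Hermitian results are of other kinds. For finite variance, the characteristic polynomial is understood outside the unit disk \cite{BCG}. Matrices with exploding moments are studied by the moment method in \cite{JR}. The logarithm of the single determinant $\det\mat Y_N$ is studied beyond the fourth moment in \cite{LSSX}. We know of no central limit theorem for general test functions when $\alpha<4$.

\section{New results}

\begin{definition}[Condition \textbf{C0}]
The atom variable $\xi$ satisfies condition \textbf{C0} if
\begin{enumerate}[(i)]
\item $t^\alpha\Prob(|\xi|>t)\to c_0$ as $t\to\infty$, for some $\alpha\in(0,2)\cup(2,4)$ and $c_0>0$;
\item $\E|\xi-\E\xi|^2=1$ in the case $\alpha>2$.
\end{enumerate}
\end{definition}

Item (ii) is only a normalization. We put $\beta:=\alpha/2$ and $\mat X=\mat X_N:=\mat Y_N/a_N$, where
$$(a_N,s_N):=\begin{cases}\big((c_0N)^{1/\alpha},\ \sqrt N\big),&\alpha<2,\\ \big(\sqrt N,\ \sqrt{c_0}\,N^{1-\alpha/4}\big),&\alpha>2.\end{cases}$$
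In both cases $s_N^2$ is asymptotic to the expected number of entries of $\mat X$ of modulus greater than one.

We next define the covariance kernel $C_\alpha$. For $2<\alpha<4$, set
\begin{equation}\label{eq:C>}
\varphi_z(x):=\log\big(1+|x|^2(1-|z|^2)_+\big),\qquad C_\alpha(z,w):=\int_0^\infty\varphi_z(x)\varphi_w(x)\frac{\alpha\,dx}{x^{1+\alpha}}.
\end{equation}

For $\alpha<2$, let $Z,Z'$ be independent positive stable variables with $\E e^{-\lambda Z}=\exp(-\Gamma(1-\beta)\lambda^\beta)$. All negative moments of $Z$ are finite, and $\E Z^\beta=\infty$. Hence
$$h_z(u):=\E\left(\frac{Z}{uZZ'+|z|^2}\right)^\beta,\qquad u>0,$$
is continuous and strictly decreasing from $\infty$ to $0$. Define $u(z)$ by $h_z(u(z))=1$. Put
$$F_z(s,s'):=\frac{s}{ss'+|z|^2},$$
and let $\mu_z$ be the law of $F_z(\sqrt{u(z)}Z,\sqrt{u(z)}Z')$. Then $\int a^\beta d\mu_z=u(z)^{\beta/2}$.

Fix $t\in[0,1]$ and $z_1,\dots,z_d\in\C$. For a coupling $\pi$ of $\mu_{z_1},\dots,\mu_{z_d}$, let $\Lambda_t(\pi)$ be the law of the vector $S\in(0,\infty)^d$ with
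\begin{equation}\label{eq:Lambda}
\E e^{-\langle\lambda,S\rangle}=\exp\left(-\Gamma(1-\beta)\int\Big[t\langle\lambda,a\rangle^\beta+(1-t)\sum_{i}(\lambda_ia_i)^\beta\Big]\pi(da)\right)
\end{equation}
for $\lambda\in[0,\infty)^d$. Each $S_i$ is distributed as $\sqrt{u(z_i)}Z$. Let $\mathcal T_t(\pi,\pi')$ be the law of $(F_{z_i}(S_i,S_i'))_{i\le d}$ for independent $S\sim\Lambda_t(\pi)$ and $S'\sim\Lambda_t(\pi')$. It is again a coupling of the $\mu_{z_i}$. The next lemma is proved in Appendix \ref{app:fix}.

\begin{lemma}\label{lem:fix}
The system $\pi=\mathcal T_t(\pi,\pi')$, $\pi'=\mathcal T_t(\pi',\pi)$ has exactly one solution among pairs of couplings. It has the form $(\pi_t,\pi_t)$ and depends continuously on $(t,z_1,\dots,z_d)$. If $t=1$, $d=2$ and $z_1=z_2$, then $\pi_t$ is carried by the diagonal.
\end{lemma}

Take $(z_1,z_2)=(z,w)$ and independent $S,S'\sim\Lambda_t(\pi_t)$, and define
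\begin{equation}\label{eq:C<}
\begin{aligned}
c_t(z,w)&:=\cov\big(\log(S_1S_1'+|z|^2),\ \log(S_2S_2'+|w|^2)\big),\\
C_\alpha(z,w)&:=\int_0^1c_t(z,w)\,dt.
\end{aligned}
\end{equation}

\begin{theorem}[Main result]\label{thm:nice}
Let $\mat Y_N$ be an iid random matrix whose atom variable satisfies condition \textbf{C0}. Let $f_1,\dots,f_k:\C\to\mathbb R$ be continuous and compactly supported, with distributional Laplacians in $L^q(\C)$ for some $q>1$. Then
$$\left(\frac{\tr f_j(\mat X_N)-\E\tr f_j(\mat X_N)}{s_N}\right)_{j=1}^k$$
converges in distribution to a centered Gaussian vector $(\mathcal G(f_j))_{j=1}^k$ with
\begin{equation}\label{eq:cov}
\E[\mathcal G(f_i)\mathcal G(f_j)]=\frac1{16\pi^2}\iint\Delta f_i(z)\,\Delta f_j(w)\,C_\alpha(z,w)\,d^2z\,d^2w.
\end{equation}
\end{theorem}

\begin{remark}
The limit depends only on $\alpha$. In particular it is the same for real and complex entries, unlike the limit for light tails. Every compactly supported $C^2$ or $H^2$ function is an admissible test function.
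\end{remark}

\begin{remark}
The borderline exponents $\alpha=2$ and $\alpha=4$ are not covered. Neither are elliptic matrices with dependent pairs $(y_{ij},y_{ji})$.
\end{remark}

The kernel $C_\alpha(z,w)$ depends only on $|z|$ and $|w|$, so the limit sees only circular averages. Let $\bar f(r)$ be the average of $f$ over the circle $|z|^2=r$, and put
$$m_f(r):=\frac1{4\pi}\int_{|z|^2\le r}\Delta f(z)\,d^2z=r\bar f'(r).$$

\begin{proposition}\label{prop:cov}
Let $f$ be a test function as in Theorem \ref{thm:nice}.
\begin{enumerate}[(i)]
\item If $2<\alpha<4$, then
$$\var\mathcal G(f)=\frac{\pi\beta}{|\sin\pi\beta|}\int_0^1\!\!\int_0^1m_f(r)m_f(r')\frac{(1-r)^{\beta-1}-(1-r')^{\beta-1}}{r'-r}\,dr\,dr'.$$
This is positive if and only if $\bar f$ is not constant on $[0,1]$.
\item If $\alpha<2$, then $\var\mathcal G(f)>0$ if and only if $\bar f$ is not identically zero.
\end{enumerate}
\end{proposition}

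\begin{proof}
Part (ii) is proved in Appendix \ref{app:fix}. For (i), integration by parts gives
$$\frac1{4\pi}\int\Delta f(z)\varphi_z(x)\,d^2z=\int_0^1\frac{x^2m_f(r)}{1+x^2(1-r)}\,dr.$$
The variance is the squared norm of this function in $L^2(\alpha x^{-1-\alpha}dx)$. By uniqueness for Stieltjes transforms, it vanishes only when $m_f=0$ on $[0,1]$. The formula follows from Fubini's theorem and
$$\int_0^\infty\frac{y^{1-\beta}\,dy}{(1+ay)(1+by)}=\frac{\pi}{|\sin\pi\beta|}\,\frac{a^{\beta-1}-b^{\beta-1}}{a-b}.\qedhere$$
\end{proof}

\begin{remark}
For $2<\alpha<4$ the variance vanishes when $f$ is harmonic on the unit disk. These fluctuations are therefore invisible to the analytic statistics of \cite{RS,OR,BCG}. As $\alpha\uparrow4$, the double integral in (i) tends to $(\bar f(1)-\int_0^1\bar f)^2$, which is the coefficient of the fourth cumulant in Theorem \ref{thm:ces}.
\end{remark}

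We deduce Theorem \ref{thm:nice} from a statement about the field
$$L(z):=\log|\det(\mat X-z)|^2.$$

\begin{theorem}\label{thm:main}
Assume condition \textbf{C0}. Let $\D=\{|z|\le R_0\}$ with $R_0\ge1$, and let $g\in L^q(\D)$ be real, with $q>1$. Then $s_N^{-1}(\int_\D gL-\E\int_\D gL)$ converges in distribution to a centered Gaussian variable with variance $\iint g(z)g(w)C_\alpha(z,w)\,d^2z\,d^2w$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:nice}]
For any real linear combination $f$ of $f_1,\dots,f_k$, Girko's formula reads $\tr f(\mat X)=\frac1{4\pi}\int\Delta f\cdot L$. Apply Theorem \ref{thm:main} with $g=\Delta f/4\pi$, and then the Cram\'er--Wold device.
\end{proof}

\subsection{Overview and organization}

Section \ref{sec:prelim} collects resolvent identities and a least singular value bound. The two ranges of $\alpha$ then require different arguments.

Section \ref{sec:half} treats $2<\alpha<4$, where the errors must be smaller than an arbitrarily small power of $N$. We integrate out the small entries one row at a time, using an explicit approximate martingale. Exposing a determinant by rows is classical; see \cite{NV,BPZ}. What remains is a regularized determinant of the large entries, and we show that its logarithm is close to a sum of independent terms. No local law is needed.

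Sections \ref{sec:local} and \ref{sec:conclusion} treat $\alpha<2$. Here it suffices to regularize the determinant at the scale $N^{-3/4}$. We prove a local law at that scale and then apply the martingale method of \cite{OR,BGM}, computing the covariance with two copies of the matrix as in \cite{BGM}. The one-point recursion defining $\mu_z$ comes from \cite{BCC}. For local laws for L\'evy matrices without the shift $z$, see \cite{BG,ALY,Lo}; we borrow the Gaussian linearization of quadratic forms from \cite{BG}. Lemma \ref{lem:fix} is a bivariate uniqueness statement in the sense of \cite{AB}.

The appendices contain the proofs of the least singular value bound, of Lemma \ref{lem:fix}, and of Proposition \ref{prop:cov}(ii).

\subsection{Notation}

Asymptotics refer to $N\to\infty$. The letters $c,C$ denote positive constants that may depend on $\xi$, $R_0$ and other fixed parameters, but not on $z\in\D$. We write $\|\cdot\|$ and $\|\cdot\|_2$ for the operator and Hilbert--Schmidt norms, $\sigma_N(\cdot)$ for the least singular value, and $\mat J$ for the matrix of ones. Scalars are identified with multiples of the identity. The $k$-th row of $\mat A$ is $\mat A_k$.

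\section{Preliminary tools}\label{sec:prelim}

\subsection{Resolvent identities}

For a square matrix $\mat A$ and $\eta>0$, let $L_\eta(\mat A):=\log\det(\mat A^*\mat A+\eta^2)$ and
$$\mat P:=\eta(\mat A^*\mat A+\eta^2)^{-1},\quad\mat Q:=\eta(\mat A\mat A^*+\eta^2)^{-1},\quad\mat R:=(\mat A^*\mat A+\eta^2)^{-1}\mat A^*.$$
If $\mat H:=\left(\begin{smallmatrix}\eta&\mat A\\-\mat A^*&\eta\end{smallmatrix}\right)$, then $\log\det\mat H=L_\eta(\mat A)$, $\mat H^{-1}=\left(\begin{smallmatrix}\mat Q&-\mat R^*\\ \mat R&\mat P\end{smallmatrix}\right)$, and $\|\mat H^{-1}\|\le1/\eta$. The singular value decomposition gives
\begin{equation}\label{eq:ward}
\tr\mat P=\tr\mat Q,\qquad\|\mat P\|_2^2,\ \|\mat Q\|_2^2,\ \|\mat R\|_2^2\le\eta^{-1}\tr\mat P.
\end{equation}

A superscript $(k)$ refers to the minor obtained by deleting row $k$ and column $k$. Let $r_k$ and $c_k$ be that row and column without their $k$-th entries, and put
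$$S_k:=\eta+r_k\mat P^{(k)}r_k^*,\qquad S_k':=\eta+c_k^*\mat Q^{(k)}c_k,\qquad\zeta_k:=\mat A_{kk}-r_k\mat R^{(k)}c_k.$$

\begin{lemma}\label{lem:id}
\begin{enumerate}[(i)]
\item $L_\eta(\mat A)-L_\eta(\mat A^{(k)})=\log(S_kS_k'+|\zeta_k|^2)$. Moreover $\mat P_{kk}=F_{\zeta_k}(S_k,S_k')$ and $\mat Q_{kk}=F_{\zeta_k}(S_k',S_k)$.
\item $\sum_{j\ne k}\big(|\mat P_{jj}-\mat P^{(k)}_{jj}|+|\mat Q_{jj}-\mat Q^{(k)}_{jj}|\big)\le4/\eta$.
\item Adding $x$ to $\mat A_{ij}$ multiplies $\det\mat H$ by $|1+x\mat R_{ji}|^2+|x|^2\mat Q_{ii}\mat P_{jj}$.
\item If $\mat A-\mat A'$ has rank one, then $|L_\eta(\mat A)-L_\eta(\mat A')|\le\log\big(1+\eta^{-2}\max(\|\mat A\|,\|\mat A'\|)^2\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Schur complement of $\mat H^{(k)}$ in $\mat H$ is $\left(\begin{smallmatrix}S_k&\zeta_k\\-\bar\zeta_k&S_k'\end{smallmatrix}\right)$, which gives (i). The inverse of $\mat H^{(k)}$, padded with zeros, differs from $\mat H^{-1}$ by a matrix of rank at most two and norm at most $2/\eta$. This gives (ii). Part (iii) is the determinant formula for a perturbation of rank two. Part (iv) follows from the interlacing of singular values.
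\end{proof}

\subsection{Least singular value bound}

\begin{theorem}\label{thm:lsv}
Under condition \textbf{C0} there are $D_1,c>0$ such that, uniformly in $z\in\D$, the probability that $\sigma_N(\mat X-z)\le N^{-D_1}$ is $O(N^{-2})$ if $\alpha>2$, and $O(N^{-1/2-c})$ if $\alpha<2$.
\end{theorem}

For $\alpha>2$ this follows from \cite[Theorem 2.1]{TV1}. That result states that if $\xi$ has finite nonzero variance and $A,C_1>0$, then there is $B$ with $\Prob(\sigma_N(\mat Y_N+\mat M)\le N^{-B})=O(N^{-A})$ for all deterministic $\mat M$ with $\|\mat M\|\le N^{C_1}$. The case $\alpha<2$ is proved in Appendix \ref{app:lsv}.

\begin{corollary}\label{cor:reg}
Let $\eta_*:=N^{-D_1-2}$, and let $\mat X':=\mat X-(m/a_N)\mat J$ for a deterministic $m=O(1)$. Then
$$\E\int_\D|g(z)|\,\big|L(z)-L_{\eta_*}(\mat X'-z)\big|\,d^2z=o(s_N).$$
\end{corollary}

\begin{proof}
The variable $\ell_N:=\log(N+\|\mat X\|)$ satisfies $\E\ell_N^p=O(\log^pN)$ for each $p$. By Lemma \ref{lem:id}(iv) we may therefore take $m=0$.

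Let $U(z):=L_{\eta_*}(\mat X-z)-L(z)\ge0$. Outside the event in Theorem \ref{thm:lsv}, $U(z)\le N\eta_*^2N^{2D_1}\le1$. Since $L(z)=\sum_i\log|\lambda_i-z|^2$ and the logarithm is locally in $L^p$, we also have $\int_\D\E U^p=O((N\log N)^p)$. Let $\delta_N$ be the probability bound in Theorem \ref{thm:lsv}. H\"older's inequality gives, for large $p$,
$$\E\int_\D|g|U=O\big(1+\delta_N^{1-1/p}N\log N\big)=o(s_N).\qedhere$$
\end{proof}

\section{Proof of Theorem \ref{thm:main} for $2<\alpha<4$}\label{sec:half}

\subsection{Truncation}

Since $\alpha<4$, we can fix $\gamma$ with $\frac12-\frac1\alpha<\gamma<\frac14$. Put
$$K_N:=N^\gamma,\quad p_N:=\Prob(|\xi|>K_N),\quad\kappa:=K_N^{4-\alpha},\quad m:=\E\big[\xi\,\big|\,|\xi|\le K_N\big].$$
The two constraints on $\gamma$ say precisely that
\begin{equation}\label{eq:window}
\kappa+\sqrt{p_NN}=O(N^{-c}s_N).
\end{equation}
Write $\mat X-(m/\sqrt N)\mat J=\mat W+\mat B$, where
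$$\mat W_{ij}:=\frac{y_{ij}-m}{\sqrt N}\ind{|y_{ij}|\le K_N},\qquad\mat B_{ij}:=\frac{y_{ij}-m}{\sqrt N}\ind{|y_{ij}|>K_N}.$$
We reduce to $N^6$ the modulus of any entry of $\mat B$ that exceeds $N^6$. This changes $\mat B$ with probability $O(N^{-10})$, so it changes $L_{\eta_*}(\mat W+\mat B-z)$ by $o(1)$ in $L^1$.

An entry $b$ of $\mat B$ satisfies $\Prob(b\ne0)=p_N$ and $N\E|b|^2\to0$. Moreover,
\begin{equation}\label{eq:btail}
N^2s_N^{-2}\,\Prob(|b|>x)\le Cx^{-\alpha},\qquad N^2s_N^{-2}\,\Prob(|b|>x)\to x^{-\alpha}\qquad(x>0).
\end{equation}
Let $\sigma^2:=N\E|\mat W_{11}|^2$, which tends to $1$. Given $\mat B$, the entries of $\mat W$ are independent and centered, with
\begin{equation}\label{eq:Wmom}
\E[|\mat W_{ij}|^2\mid\mat B]=\frac{\sigma^2}N\frac{\ind{\mat B_{ij}=0}}{1-p_N},\qquad\E[|\mat W_{ij}|^4\mid\mat B]\le\frac{C\kappa}{N^2}.
\end{equation}

\subsection{Integrating out the small entries}

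Define
$$\mathcal Z(\mat A):=\int_1^\infty e^{-\tau}\det\Big(\mat A^*\mat A+\frac{\sigma^2\tau}N\Big)\,d\tau.$$

\begin{lemma}\label{lem:anneal}
Uniformly in $z\in\D$,
$$\E\big|L_{\eta_*}(\mat W+\mat B-z)-\log\mathcal Z(\mat B-z)\big|=o(s_N).$$
\end{lemma}

\begin{proof}
Write $\mat A=\mat B-z$ and $\eta=\eta_*$. For $0\le k\le N$, consider the matrix with rows $\mat A_l+\mat W_l$ for $l\le k$ and $\mat A_l$ for $l>k$. Let $V_k(F)$ be the Gram determinant of its rows indexed by $F\subset\{1,\dots,N\}$. For $I\subset\{k+1,\dots,N\}\setminus F$ put
$$w_k(F,I):=\eta^{2(N-|F|-|I|)}\Big(\frac{\sigma^2}N\Big)^{|I|}\frac{(N-|F|)!}{(N-|F|-|I|)!}\,V_k(F),$$
and let $M_k:=\sum_{F,I}w_k(F,I)$. This is the expected regularized determinant when Gaussian noise is added to the rows $l>k$, but we will only use the formula.

\emph{The endpoints.} The expansion in principal minors gives $\log M_N=L_\eta(\mat A+\mat W)$. For $k=0$ and $|F|=N-j$, the sum of $w_0(F,I)$ over $I$ is
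$$V_0(F)\,j!\Big(\frac{\sigma^2}N\Big)^j\sum_{l=0}^j\binom jl\frac{(N\eta^2/\sigma^2)^l}{l!}.$$
The last sum lies in $[1,2]$, because $\eta\le N^{-2}$. Hence $M_0$ is within a factor two of $\int_0^\infty e^{-\tau}\det(\mat A^*\mat A+\sigma^2\tau/N)\,d\tau$. The determinant increases with $\tau$, so this integral lies between $\mathcal Z(\mat A)$ and $e\mathcal Z(\mat A)$. It remains to bound $\sum_k\log\rho_k$, where $\rho_k:=M_k/M_{k-1}$.

\emph{One step.} Fix $k$, and let $\nu:=w_{k-1}/M_{k-1}$, a probability measure on pairs $(F,I)$. Let $\Pi_F$ be the orthogonal projection onto the common kernel of the rows in $F$. Appending a row $a$ to $F$ multiplies the Gram determinant by $a\Pi_Fa^*$. Define
$$\mat T:=\frac N{\sigma^2}\sum_{(F,I):\,k\in I}\nu(F,I)\frac{\Pi_F}{N-|F|},\qquad\theta_k:=\frac{\sigma^2}N\|\mat T\|.$$
Moving $k$ from $I$ to $F$ multiplies the weight of a pair by $\frac N{\sigma^2}\mat A_k\Pi_F\mat A_k^*/(N-|F|)$. Therefore
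\begin{align}
1&=\nu(k\notin F\cup I)+\mat A_k\mat T\mat A_k^*+\frac{\sigma^2}N\tr\mat T,\label{eq:one}\\
\rho_k&=\nu(k\notin F\cup I)+(\mat A_k+\mat W_k)\mat T(\mat A_k+\mat W_k)^*.\label{eq:rho}
\end{align}
Adding $k$ to $F$, or to $I$, multiplies a weight by at most $\|\mat A_k\|^2/\eta^2$, or $\sigma^2/\eta^2$, respectively. Thus $\rho_k\ge\nu(k\notin F\cup I)\ge N^{-C}$, and consequently
\begin{equation}\label{eq:log}
|\log\rho_k-(\rho_k-1)|\le C(\rho_k-1)^2\log N.
\end{equation}

Since $N-|F|\ge|I|$, we have $\theta_k\le\sum_{(F,I)}\nu(F,I)\ind{k\in I}/|I|$. If $k$ in the indicator is replaced by $l\in\{k,\dots,N\}$, the expectation of this sum does not change. Indeed, the model is invariant under simultaneous permutations of the rows and columns with these indices. The sum over $l$ is at most one, so
\begin{equation}\label{eq:theta}
\E\theta_k\le\frac1{N-k+1}.
\end{equation}

Let $\mathcal H_k$ be generated by $\mat B$ and $\mat W_1,\dots,\mat W_k$. By \eqref{eq:one},
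$$\|\mat T\mat A_k^*\|^2\le\|\mat T\|,\qquad(\sigma^2/N)^2\|\mat T\|_2^2\le\theta_k.$$
So \eqref{eq:Wmom} and \eqref{eq:rho} give
$$\var(\rho_k\mid\mathcal H_{k-1})\le\frac CN\|\mat T\mat A_k^*\|^2+\frac{C\kappa}{N^2}\|\mat T\|_2^2\le C\kappa\theta_k.$$
They also give
$$\delta_k:=\E[\rho_k-1\mid\mathcal H_{k-1}]=\frac{\sigma^2}N\sum_j\epsilon_j\mat T_{jj},\qquad\epsilon_j:=\frac{\ind{\mat B_{kj}=0}}{1-p_N}-1.$$
Here $|\delta_k|\le1$, and the $\epsilon_j$ are independent and centered with variance at most $2p_N$. The matrix $M_{k-1}\mat T$ does not involve row $k$ of $\mat B$. Hence $\sum_j\epsilon_j\mat T_{jj}/\|\mat T\|_2$ has second moment at most $2p_N$. The Cauchy--Schwarz inequality yields $\E|\delta_k|\le(2p_N\E\theta_k)^{1/2}$.

\emph{Summation.} The variables $\rho_k-1-\delta_k$ are martingale differences. By \eqref{eq:theta} their variances sum to $O(\kappa\log N)$, and $\sum_k\E|\delta_k|=O(\sqrt{p_NN})$. Using \eqref{eq:log}, we obtain
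$$\E\Big|\sum_k\log\rho_k\Big|\le C\big(\kappa\log N+\sqrt{p_NN}\big)\log N.$$
This is $o(s_N)$ by \eqref{eq:window}.
\end{proof}

\subsection{Reduction to a sum of independent terms}

\begin{lemma}\label{lem:linear}
Let $\Phi_z(\mat B):=\log\mathcal Z(\mat B-z)-\sum_{i,j}\varphi_z(\mat B_{ij})$. Then $s_N^{-2}\var\Phi_z$ is bounded uniformly in $z\in\D$, and it tends to zero for each $z$.
\end{lemma}

\begin{proof}
Write $\mat A=\mat B-z$, $\eta^2=\sigma^2\tau/N$ and $p(\tau)=\det(\mat A^*\mat A+\eta^2)$. Let $\langle\cdot\rangle$ denote the average with respect to the density $e^{-\tau}p(\tau)/\mathcal Z(\mat A)$ on $[1,\infty)$. Put
$$\chi:=\frac{p'(\tau)}{p(\tau)}=\frac{\sigma^2}{N\eta}\tr\mat P,\qquad c_{ij}:=\langle\mat Q_{ii}\mat P_{jj}\rangle,\qquad d_{ij}:=\langle|\mat R_{ji}|^2\rangle.$$
Integration by parts gives $\langle p''/p\rangle\le\langle\chi\rangle\le1$. The roots of $p$ are nonpositive and $\tau\ge1$, so $\chi^2\le p''/p+\chi$. Thus $\langle\chi^2\rangle\le2$, and \eqref{eq:ward} gives
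\begin{equation}\label{eq:cd}
\sum_{i,j}d_{ij}\le CN,\qquad\sum_{i,j}c_{ij}^2\le\Big\langle\sum_{i,j}\mat Q_{ii}^2\mat P_{jj}^2\Big\rangle\le CN^2.
\end{equation}

By Lemma \ref{lem:id}(iii), adding $x$ to $\mat A_{ij}$ multiplies $\mathcal Z(\mat A)$ by $\langle|1+x\mat R_{ji}|^2\rangle+|x|^2c_{ij}$. For $|x|\le N^6$ this factor is at most $N^C$. Applying the same bound to the reverse change shows that it is at least $N^{-C}$. Considering separately $|x|\sqrt{d_{ij}}\le\frac14$ and $|x|\sqrt{d_{ij}}>\frac14$, we see that the logarithm of the factor equals
$$\log(1+|x|^2c_{ij})+O\big(|x|\sqrt{d_{ij}}\log N\big).$$
With $c_*:=(1-|z|^2)_+$, we also have
$$|\log(1+|x|^2c_{ij})-\varphi_z(x)|\le\log(1+|x|^2|c_{ij}-c_*|).$$
Since $\alpha<4$, \eqref{eq:btail} implies that $\E\log^2(1+a|b|^2)\le Cs_N^2N^{-2}a^\beta$ for all $a\ge0$.

We apply the Efron--Stein inequality in the form
$$\var\Phi_z\le\sum_{i,j}\E\big(\Phi_z(\mat B)-\Phi_z(\mat B^{ij})\big)^2,$$
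where $\mat B^{ij}$ is $\mat B$ with its $(i,j)$ entry set to zero. The matrix $\mat B^{ij}$ is independent of $\mat B_{ij}$. Also $\E h(\mat B^{ij})\le2\E h(\mat B)$ for every $h\ge0$, because $\Prob(b=0)\ge\frac12$. Together with \eqref{eq:cd}, this gives
$$\var\Phi_z\le C\log^2N+Cs_N^2\,\E\frac1{N^2}\sum_{i,j}|c_{ij}-c_*|^\beta.$$
As $1<\beta<2$, the uniform bound follows from \eqref{eq:cd}. By H\"older's inequality, the convergence will follow once we show that
\begin{equation}\label{eq:cconv}
\Big\langle\frac1{N^2}\sum_{i,j}|\mat Q_{ii}\mat P_{jj}-c_*|\Big\rangle\longrightarrow0\quad\text{in probability.}
\end{equation}

Since $\E\|\mat B\|_2^2=o(N)$, it suffices to prove this along deterministic matrices with $\|\mat B\|_2^2=o(N)$. The resolvent identity for $\mat H$ shows that
\begin{equation}\label{eq:pert}
\Big\|\mat P-\frac\eta{|z|^2+\eta^2}\Big\|_2+\Big\|\mat Q-\frac\eta{|z|^2+\eta^2}\Big\|_2\le\frac{C\|\mat B\|_2}{\eta^2}.
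\end{equation}
So $\chi\to(|z|^2+\eta^2)^{-1}$ for each fixed $\eta>0$. The logarithmic derivative of the density of $\tau$ is the decreasing function $\chi-1$. It follows that, for every $\delta>0$, the set $|\eta^2-c_*|>\delta$ has mass at most $e^{-c_\delta N}$. By \eqref{eq:cd} we may discard this set in \eqref{eq:cconv}.

If $|z|<1$, then \eqref{eq:pert} bounds what remains by $O(\delta)+o(1)$, since $c_*/(|z|^2+c_*)^2=c_*$. If $|z|\ge1$, then $c_*=0$ and the integrand equals $\eta^2\chi^2/\sigma^4\le\delta\chi^2/\sigma^4$. In both cases, let $\delta\to0$.
\end{proof}

\subsection{Conclusion}

Put $\psi(x):=\int_\D g(z)\varphi_z(x)\,d^2z$. Corollary \ref{cor:reg}, Lemmas \ref{lem:anneal} and \ref{lem:linear}, and dominated convergence in $z$ give
$$\E\Big|\int gL-\E\int gL-\sum_{i,j}\big(\psi(\mat B_{ij})-\E\psi(b)\big)\Big|=o(s_N).$$
The function $\psi$ is continuous and radial, and $|\psi(x)|\le C\log(1+|x|^2)$. Hence $N\E|\psi(b)|\to0$, and \eqref{eq:btail} gives
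$$N^2s_N^{-2}\E\psi(b)^2\to\int_0^\infty\psi(x)^2\frac{\alpha\,dx}{x^{1+\alpha}},\qquad N^2s_N^{-4}\E\psi(b)^4=O(s_N^{-2}).$$
Lyapunov's central limit theorem now proves Theorem \ref{thm:main} for $2<\alpha<4$. \qed

\section{A local law for $\alpha<2$}\label{sec:local}

Let $\alpha<2$. If $\alpha>1$, Corollary \ref{cor:reg} allows us to assume that $\E\xi=0$ when studying $L_{\eta_*}$, and we do so from now on. Throughout this section,
$$\mat A=\mat X-z,\qquad z\in\D,\qquad\eta_0:=N^{-3/4}\le\eta\le1.$$
For $\mat A$ or one of its minors, define
$$v:=\frac1N\tr\mat P,\qquad y:=\Big(\frac1N\sum_j\mat P_{jj}^\beta\Big)^{1/\beta},\qquad y':=\Big(\frac1N\sum_j\mat Q_{jj}^\beta\Big)^{1/\beta}.$$
By Jensen's inequality, $y,y'\le v$. We call the matrix \emph{$K$-regular at $\eta$} if $v\le K$ and $y,y'\ge1/K$. By Lemma \ref{lem:id}(ii) and Jensen's inequality, passing to a minor changes $v$, $y^\beta$ and $y'^\beta$ by $O((N\eta)^{-\beta})=o(1)$.

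\subsection{One row and one column}

Condition \textbf{C0} gives $1-\E e^{-s|\xi|^2}\sim c_0\Gamma(1-\beta)s^\beta$ as $s\downarrow0$. Therefore
\begin{equation}\label{eq:stable}
\log\E\exp\Big(-\sum_jb_j|\mat X_{kj}|^2\Big)=-(1+o(1))\frac{\Gamma(1-\beta)}N\sum_jb_j^\beta,
\end{equation}
uniformly over deterministic $0\le b_j\le CN^{3/4}$.

\begin{lemma}\label{lem:row}
Fix $K$, and condition on a minor $\mat A^{(k)}$ that is $K$-regular at $\eta$. The following hold uniformly in $z$, $\eta$ and the minor.
\begin{enumerate}[(i)]
\item The three quantities
$$S_k-\eta-\sum_{j\ne k}|\mat X_{kj}|^2\mat P^{(k)}_{jj},\qquad S_k'-\eta-\sum_{j\ne k}|\mat X_{jk}|^2\mat Q^{(k)}_{jj},\qquad\zeta_k+z$$
tend to zero in probability.
\item $\Prob(S_k+S_k'+|\zeta_k|>T)\le CT^{-c}$ for $T\ge1$.
\item $\E[S_k^{-p}+S_k'^{-p}]\le C_p$ for every $p>0$.
\end{enumerate}
In particular, the bounded Lipschitz distance between the laws of $(S_k,S_k',\zeta_k)$ and $(\eta+yZ,\eta+y'Z',-z)$ tends to zero, where $y,y'$ refer to the minor.
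\end{lemma}

\begin{proof}
We omit the superscript $(k)$. Let $\theta\ge1$. Outside an event of probability $O(\theta^{-\alpha})$, all entries of $\mat X$ in row and column $k$ have modulus at most $\theta$. An entry truncated at $\theta$ has second moment $O(\theta^2/N)$ and mean $O(\theta\log N/N)$. For $\alpha>1$, the bound on the mean uses $\E\xi=0$.

Let $\mat M$ be $\mat R$, or the off-diagonal part of $\mat P$ or $\mat Q$. Then $\|\mat M\|\le2/\eta$, and $\|\mat M\|_2^2\le KN/\eta$ by \eqref{eq:ward}. Split each truncated entry into its mean and a centered part. The resulting form in $\mat M$ has second moment at most
$$C\theta^4\Big(\frac1{N\eta}+\frac{\log^4N}{(N\eta)^2}\Big)\le C\theta^4N^{-1/4}.$$
Since $\mat X_{kk}\to0$ in probability, letting $N\to\infty$ and then $\theta\to\infty$ proves (i). The truncated diagonal sums have mean $O(\theta^2)$, so the choice $\theta=T^{1/5}$ proves (ii).

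For (iii), let $1\le\lambda\le N$, and let $\tilde x$ be the difference of two independent entries of $\mat X$. Let $E$ be the event $1\le\sqrt\lambda|\tilde x|\le4$. By condition \textbf{C0}, $\omega:=N\Prob(E)\ge c\lambda^\beta$. The function
$$\Psi(h):=\frac N2\,\E\big[\big(1-\cos(2\sqrt\lambda\Re(\tilde xh))\big)\mathbf 1_E\big],\qquad h\in\C,$$
is nonnegative and $4\omega$-Lipschitz. Let $G$ be a standard complex Gaussian vector, and put $h:=\mat P^{1/2}G$. Then
$$\E e^{-\lambda r_k\mat Pr_k^*}=\E_G\prod_j\E e^{2i\sqrt\lambda\Re(\mat X_{kj}h_j)}\le\E_G\exp\Big(-\frac1N\sum_j\Psi(h_j)\Big).$$

The mean of $\frac1N\sum_j\Psi(h_j)$ is at least $\frac\omega{2N}\sum_j(1-e^{-\mat P_{jj}})$. This is at least $c\omega$, by regularity and the inequality $x^\beta\le\delta+\delta x+C_\delta(1-e^{-x})$, valid for $x\ge0$ and $\delta>0$. As a function of $G$, the same average is $4\omega(N\eta)^{-1/2}$-Lipschitz. Gaussian concentration therefore gives
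$$\E e^{-\lambda S_k}\le e^{-c\lambda^\beta}+e^{-cN\eta}.$$
Thus $\Prob(S_k\le s)\le e(e^{-cs^{-\beta}}+e^{-cN^{1/4}})$ for $1/N\le s\le1$. Since $S_k\ge\eta\ge1/N$, this proves (iii) for $S_k$. The proof for $S_k'$ is identical.

The last assertion follows from (i), \eqref{eq:stable}, and the independence of $r_k$ and $c_k$.
\end{proof}

\subsection{A law of large numbers}

We state the next lemma for two matrices, as needed in Section \ref{sec:conclusion}. For $n\le N$, let $\tilde{\mat X}$ be obtained from $\mat X$ by resampling all entries outside the upper left $n\times n$ block. A tilde refers to $\tilde{\mat X}-w$, where $w\in\D$. Let $\E^{(k)}$ denote conditional expectation given both $k$-th minors, and put $U_k:=(\mat P_{kk},\mat Q_{kk},\tilde{\mat P}_{kk},\tilde{\mat Q}_{kk})$.

\begin{lemma}\label{lem:lln}
If $h$ is real, bounded by $\ell$ and $\ell$-Lipschitz, then
$$\E\Big(\frac1N\sum_{k\le n}\big(h(U_k)-\E^{(k)}h(U_k)\big)\Big)^2\le\frac{C\ell^2}{N\eta}.$$
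\end{lemma}

\begin{proof}
Let $Y_k:=h(U_k)-\E^{(k)}h(U_k)$. For $l\ne k$, define $Y_k^{(l)}$ in the same way from the $l$-th minors. It is a function of those minors, so $\E Y_k^{(l)}Y_l=0$. Hence
$$|\E Y_kY_l|\le4\ell^2\,\E|U_k-U_k^{(l)}|.$$
By Lemma \ref{lem:id}(ii), the sum over $k\ne l$ is at most $C\ell^2/\eta$. Summing over $l$ and adding the diagonal terms completes the proof.
\end{proof}

\subsection{The self-consistent equations}

With $S:=\eta+yZ$ and $S':=\eta+y'Z'$, consider the system
\begin{equation}\label{eq:sce}
\begin{aligned}
v&=\E F_z(S,S'),&y^\beta&=\E F_z(S,S')^\beta,\\
v&=\E F_z(S',S),&y'^\beta&=\E F_z(S',S)^\beta.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:sce}
There is $K_0$ such that every solution of \eqref{eq:sce} with $0\le\eta\le1$, $z\in\D$ and $0<y,y'\le v$ satisfies $v\le K_0$ and $y,y'\ge1/K_0$. If $\eta=0$, then $y=y'=\sqrt{u(z)}$.
\end{lemma}

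\begin{proof}
Since $F_z(s,s')\le1/s'$, we have $v\le C/y'$ and $v\le C/y$. Hence $y,y'\le C$. The equation for $y^\beta$ and the bound $S\ge yZ$ give
$$\E\left(\frac Z{(1+CZ)(\eta+y'Z')+R_0^2}\right)^\beta\le1.$$
Because $\E Z^\beta=\infty$, Fatou's lemma forces $\eta+y'\ge c$. Then $S'\ge c\min(1,Z')$, and the equation for $y'^\beta$ gives $y'\ge c$. By symmetry $y\ge c$, and so $v\le C$.

If $\eta=0$, the equation for $y^\beta$ says $h_z(yy')=1$, that is, $yy'=u(z)$. The two expressions for $v$ are $y$ and $y'$ times the same positive number. Hence $y=y'$.
\end{proof}

Put $\eta_j:=2^j\eta_0$, and let $J$ be the largest index with $\eta_J\le1$.

\begin{theorem}\label{thm:local}
There is $K$ such that, for every $\eps>0$,
$$\Prob(\mat A\text{ is not $K$-regular at }\eta_j)\le\frac{C_\eps N^\eps}{N\eta_j},\qquad0\le j\le J,\quad z\in\D.$$
Moreover, at $\eta=\eta_0$, both $y$ and $y'$ converge in probability to $\sqrt{u(z)}$.
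\end{theorem}

\begin{proof}
At $\eta_J$ we have $v\le2$ and $\mat P_{ii}\ge\eta_J/(\eta_J^2+\|\mat Ae_i\|^2)$, with a similar bound for $\mat Q_{ii}$ in terms of rows. The norms of the columns are independent, and they are tight by \eqref{eq:stable}. The same is true of the rows. So for some constant $K_1$, the matrix $\mat A$ is $K_1$-regular at $\eta_J$ with probability $1-O(e^{-cN})$. Set $K:=2\max(K_0,K_1)$.

Let $\eta=\eta_j$ with $j<J$, and work on the event that $\mat A$ is $K$-regular at $2\eta$. Halving the parameter changes $\mat P$ and $\mat Q$, as quadratic forms, by a factor between $\frac12$ and $2$. Hence $\mat A$ is $2K$-regular at $\eta$, and all its minors are $3K$-regular.

Since $\mat P_{kk}\le1/S_k'$ and $\mat Q_{kk}\le1/S_k$, Lemma \ref{lem:row}(iii) shows that all these entries are at most $N^\eps$, outside an event of probability $O(N^{-2})$. Apply Lemma \ref{lem:lln}, with $n=N$, to the functions
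$$x\mapsto\min(x,N^\eps),\qquad x\mapsto\big(N^{-\eps}+\min(x,N^\eps)\big)^\beta$$
of $\mat P_{kk}$ and of $\mat Q_{kk}$. Outside a further event of probability $O(N^{3\eps}/(N\eta))$, the four averages are within $1/\log N$ of the averages of their conditional expectations. Those conditional expectations are evaluated by Lemmas \ref{lem:id}(i) and \ref{lem:row}; part (iii) of the latter supplies uniform integrability. We conclude that $(\eta,z,v,y,y')$ satisfies \eqref{eq:sce} up to a deterministic error $o(1)$, uniformly in $j$ and $z$.

These parameters lie in a compact set on which the right sides of \eqref{eq:sce} are continuous. Any limit of such approximate solutions is an exact solution. By Lemma \ref{lem:sce}, $\mat A$ is therefore $K$-regular at $\eta$ once $N$ is large.

The exceptional probabilities for $j,j+1,\dots,J$ are dominated by a geometric series. Since $\eps$ is arbitrary, this proves the first claim. At $j=0$, the same compactness argument and the last part of Lemma \ref{lem:sce} prove the second.
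\end{proof}

\begin{corollary}\label{cor:small}
Uniformly in $z\in\D$, $\ \E|L_{\eta_0}(\mat A)-L_{\eta_*}(\mat A)|=O(N^{1/4}\log N)$.
\end{corollary}

\begin{proof}
The function $\mathcal N(\eta):=\eta\tr\mat P$ is increasing in $\eta$ and bounded by $N$. Also $\partial_\eta L_\eta=2\mathcal N(\eta)/\eta$. So the difference lies between $0$ and $C\mathcal N(\eta_0)\log N$.

If $\mat A$ is $K$-regular at $\eta_0$, then $\mathcal N(\eta_0)\le KN\eta_0$. Otherwise let $j$ be the largest index at which it is not $K$-regular. Then $\mathcal N(\eta_0)\le2KN\eta_j$: use regularity at $\eta_{j+1}$ if $j<J$, and $\mathcal N\le N$ if $j=J$. Theorem \ref{thm:local} now gives $\E\mathcal N(\eta_0)\le KN^{1/4}+CN^\eps\log N$.
\end{proof}

\section{Concluding the proof of Theorem \ref{thm:main}}\label{sec:conclusion}

We continue with $\alpha<2$ and fix $\eta=\eta_0$. By Corollaries \ref{cor:reg} and \ref{cor:small}, it remains to prove the central limit theorem for $\int g(z)L_{\eta_0}(\mat X-z)\,d^2z$.

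\subsection{Two copies of the matrix}

\begin{lemma}\label{lem:two}
Fix $z,w\in\D$ and $t\in(0,1)$. Suppose that $\mat X$ and $\tilde{\mat X}$ share the upper left $n\times n$ block, where $n/N\to t$. Then the conditional law of
$$\big((S_n,\tilde S_n),\ (S_n',\tilde S_n'),\ (\zeta_n,\tilde\zeta_n)\big)$$
given the $n$-th minors converges weakly, in probability, to $\Lambda_t(\pi_t)\otimes\Lambda_t(\pi_t)\otimes\delta_{(-z,-w)}$.
\end{lemma}

\begin{proof}
Let $\pi^N$ and $\pi'^N$ be the empirical measures of $(\mat P_{jj},\tilde{\mat P}_{jj})_{j\le n}$ and $(\mat Q_{jj},\tilde{\mat Q}_{jj})_{j\le n}$. Every subsequence has a further subsequence along which the following hold almost surely:
\begin{itemize}
\item both matrices are eventually $K$-regular;
\item the parameters $y,y'$ of both matrices converge as in Theorem \ref{thm:local};
\item the averages in Lemma \ref{lem:lln} tend to zero for a countable convergence-determining family of functions.
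\end{itemize}
Fix such a realization. The measures $\pi^N,\pi'^N$ have bounded first moments. They are therefore tight, and moments of order $\beta$ pass to the limit. Let $(\pi,\pi')$ be a limit point.

By Lemma \ref{lem:row}, the conditional laws of $\mat P_{kk}$ and $\mat Q_{kk}$ tend to $\mu_z$, uniformly in $k$. Likewise those of $\tilde{\mat P}_{kk}$ and $\tilde{\mat Q}_{kk}$ tend to $\mu_w$. Hence $\pi$ and $\pi'$ are couplings of $\mu_z$ and $\mu_w$. Subtracting the contribution of $j\le n$ from $y^\beta$, we get
$$\frac1N\sum_{j>n}\mat P_{jj}^\beta\to(1-t)\int a^\beta d\mu_z,$$
and similarly for $\mat Q$, $\tilde{\mat P}$ and $\tilde{\mat Q}$.

Let $k\le n$. The entries $\mat X_{kj}$ and $\tilde{\mat X}_{kj}$ are equal for $j\le n$ and independent for $j>n$. By Lemmas \ref{lem:row}(i) and \ref{lem:id}(ii) and by \eqref{eq:stable}, the conditional expectation of $e^{-\lambda S_k-\tilde\lambda\tilde S_k}$ equals
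$$\exp\Big(-\frac{\Gamma(1-\beta)}N\Big[\sum_{j\le n}(\lambda\mat P_{jj}+\tilde\lambda\tilde{\mat P}_{jj})^\beta+\sum_{j>n}\big((\lambda\mat P_{jj})^\beta+(\tilde\lambda\tilde{\mat P}_{jj})^\beta\big)\Big]\Big)+o(1).$$
This tends to the Laplace transform \eqref{eq:Lambda} of $\Lambda_t(\pi)$. The columns give $\Lambda_t(\pi')$ in the same way, and they are independent of the rows.

Lemma \ref{lem:id}(i) and the vanishing of the averages in Lemma \ref{lem:lln} now yield $\pi=\mathcal T_t(\pi,\pi')$ and $\pi'=\mathcal T_t(\pi',\pi)$. By Lemma \ref{lem:fix}, $\pi=\pi'=\pi_t$. The case $k=n$ of the preceding paragraph is the assertion.
\end{proof}

\subsection{The martingale}

Let $\E_k$ denote conditional expectation given the upper left $k\times k$ block of $\mat X$. Put $V_k(z):=\log(S_kS_k'+|\zeta_k|^2)$. The operator $\E_k-\E_{k-1}$ annihilates functions of the $k$-th minor. So Lemma \ref{lem:id}(i) gives
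$$L_{\eta_0}(\mat X-z)-\E L_{\eta_0}(\mat X-z)=\sum_{k=1}^ND_k(z),\qquad D_k:=(\E_k-\E_{k-1})V_k.$$

We have
\begin{equation}\label{eq:V4}
\sup_{N,\,k,\,z\in\D}\E V_k(z)^4<\infty.
\end{equation}
Indeed, when the minor is $2K$-regular, this follows from Lemma \ref{lem:row}(ii) and (iii). The complementary event has probability $O(N^{-1/5})$ by Theorem \ref{thm:local}, and $|V_k|\le C\log(N+\|\mat X\|)$ always holds.

Let $\tilde{\mat X}$ share the $k\times k$ block with $\mat X$. The two matrices are conditionally independent given this block, so
$$\E_{k-1}[D_k(z)D_k(w)]=\E_{k-1}[V_k(z)\tilde V_k(w)]-\E_{k-1}V_k(z)\,\E_{k-1}V_k(w).$$
Since $\E_{k-1}=\E_{k-1}\E^{(k)}$, Lemma \ref{lem:two} and \eqref{eq:V4} show that
\begin{equation}\label{eq:ct}
\E\big|\E_{k-1}[D_k(z)D_k(w)]-c_t(z,w)\big|\to0\qquad\text{as }k/N\to t\in(0,1).
\end{equation}
The left side is uniformly bounded. With $\mathcal M_k:=N^{-1/2}\int gD_k$, dominated convergence in $(t,z,w)$ gives
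$$\sum_{k=1}^N\E_{k-1}\mathcal M_k^2\longrightarrow\iint g(z)g(w)C_\alpha(z,w)\,d^2z\,d^2w\qquad\text{in }L^1.$$
By \eqref{eq:V4} and Minkowski's inequality, $\sum_k\E\mathcal M_k^4=O(1/N)$, which implies the Lindeberg condition.

A martingale difference array that satisfies the Lindeberg condition, and whose summed conditional variances converge in probability to a constant, is asymptotically Gaussian with that variance \cite[Theorem 35.12]{Bi}. (If the constant is zero, the sum tends to zero in $L^2$.) This completes the proof of Theorem \ref{thm:main}. \qed

\appendix

\section{Proof of Theorem \ref{thm:lsv} for $\alpha<2$}\label{app:lsv}

We follow the scheme of Rudelson and Vershynin \cite{RuV}. The heavy tail is used to improve on the usual small ball probability $N^{-1/2}$.

Write $\mathcal Q(V,r):=\sup_{a\in\C}\Prob(|V-a|\le r)$. We use the Kolmogorov--Rogozin inequality \cite{Es}: if $V_1,\dots,V_n$ are independent complex random variables with $\mathcal Q(V_j,r)\le1-c$, then $\mathcal Q(\sum_jV_j,r)\le C_cn^{-1/2}$.

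Let $\mat A:=\mat Y_N-a_Nz$, and choose $D_0\ge1$ with $\Prob(\|\mat A\|>N^{D_0})=O(N^{-10})$. Put $\delta:=N^{-D_0-2}$ and $k:=\lfloor N/\log^2N\rfloor$. Call a unit vector \emph{spread} if at least $k$ of its coordinates have modulus at least $\delta$.

\emph{Step 1.} Let $\mat A'$ be $\mat A^*$, or $\mat A$ with one row deleted. We claim that, with probability $1-O(N^{-10})$, every unit vector $u$ with $\|\mat A'u\|\le1/N$ is spread.

A unit vector that is not spread lies within $O(\delta\sqrt N)$ of a member $u_0$ of a fixed net. This net consists of at most $(CN/\delta)^{2k}=e^{o(N)}$ unit vectors. If $\|\mat A\|\le N^{D_0}$ and $\|\mat A'u\|\le1/N$, then $\|\mat A'u_0\|\le2/N$. Some coordinate of $u_0$ has modulus at least $N^{-1/2}$. Hence each of the independent coordinates of $\mat A'u_0$ has modulus at most $2/N$ with probability at most $\mathcal Q(\xi,1)<1$. The union bound proves the claim.

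\emph{Step 2.} Let $u$ be a fixed spread vector, and let $\xi_j$ be independent copies of $\xi$. We claim that
$$\mathcal Q\Big(\sum_j\xi_ju_j,\ \delta\Big)=O(N^{-1/2-c}).$$
There are $n\ge cN/\log^3N$ coordinates of $u$ whose moduli lie in a common interval $[h,2h]$ with $h\ge\delta$. Condition on the other terms and divide by $h$. It then suffices to bound $\mathcal Q(\sum_{j\le n}\xi_ju_j,1)$ when $1\le|u_j|\le2$.

Let $T:=N^\gamma$ with $\frac12<\gamma<\frac1\alpha$, and let $T_0$ be a large constant. Condition on the sets
$$J_1:=\{j:|\xi_j|\le T_0\},\qquad J_2:=\{j:|\xi_j|>T\},$$
and on the values of the remaining $\xi_j$. With probability $1-O(N^{-10})$, we have $|J_1|\ge n/2$ and $|J_2|\ge N^c$. Let $V_1$ and $V_2$ be the sums over $J_1$ and $J_2$. They are conditionally independent. By Hoeffding's inequality, $|V_1-\E V_1|\le T-1$ with probability $1-O(N^{-10})$. Therefore
$$\mathcal Q(V_1+V_2,1)\le\mathcal Q(V_2,T)\,\mathcal Q(V_1,1)+O(N^{-10}).$$

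For large $T_0$, each summand of $V_1$ satisfies $\mathcal Q(\cdot,1)\le1-c$. Given $|\xi|>T$, the events $|\xi|\le2T$ and $|\xi|>5T$ both have probability at least $c$. So each summand of $V_2$ satisfies $\mathcal Q(\cdot,T)\le1-c$. The Kolmogorov--Rogozin inequality bounds the product by $C(|J_1||J_2|)^{-1/2}$, and the claim follows.

\emph{Step 3.} Fix $i$, and choose a unit vector $u$ annihilated by all rows other than $\mat A_i$, depending only on those rows. The distance $d_i$ from $\mat A_i$ to their span is at least $|\mat A_iu|$. Steps 1 and 2 give $\Prob(d_i\le\delta)=O(N^{-1/2-c})$.

If $\sigma_N(\mat A)\le\delta^2$, there is a unit vector $u'$ with $\|\mat A^*u'\|\le\delta^2$. Outside the exceptional event of Step 1, $u'$ is spread. Since $|u_i'|d_i\le\delta^2$ for each $i$, at least $k$ of the $d_i$ are then at most $\delta$. Markov's inequality gives
$$\Prob(\sigma_N(\mat A)\le\delta^2)=O(N^{-1/2-c}\log^2N).$$
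Dividing $\mat A$ by $a_N$ and decreasing $c$ proves the theorem. \qed

\section{The fixed point equation}\label{app:fix}

We use the following representation of \eqref{eq:Lambda}. Take a Poisson process $(x_j)$ with intensity $t\beta x^{-1-\beta}dx$ and iid marks $a_j\sim\pi$, and form $\sum_jx_ja_j$. Then add to each coordinate an independent sum of the same kind, with $1-t$ in place of $t$ and with that coordinate of the marks. The result has law $\Lambda_t(\pi)$. In one dimension and for $t=1$, the sum is distributed as $(\E a^\beta)^{1/\beta}Z$.

\begin{proof}[Proof of Lemma \ref{lem:fix}]
The pairs of couplings form a convex, weakly compact set. The marginals have finite first moments, so $\mathcal T_t$ is continuous by \eqref{eq:Lambda}. A solution exists by the Schauder--Tychonoff theorem.

\emph{The diagonal case.} Let $t=1$, $d=2$ and $z_1=z_2=z$, and let $(\pi,\pi')$ be a solution. In the Poisson representation of $(S_1,S_2)$, replace each mark by the maximum of its two coordinates, and call the resulting sum $S_+$. Define $S_-$ using the minimum. Then $S_-\le S_1,S_2\le S_+$, and $S_\pm$ is distributed as $y_\pm Z$, where
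$$y_+^\beta=\int\max(a_1,a_2)^\beta d\pi,\qquad y_-^\beta=\int\min(a_1,a_2)^\beta d\pi.$$
Define $S'_\pm$ and $y'_\pm$ from $\pi'$ in the same way.

The function $F_z(s,s')$ is nondecreasing in $s$ and strictly decreasing in $s'$. Thus
\begin{equation}\label{eq:max}
\max_iF_z(S_i,S_i')\le F_z(S_+,S_-'),\qquad\min_iF_z(S_i,S_i')\ge F_z(S_-,S_+').
\end{equation}
Taking moments of order $\beta$ and using $\pi=\mathcal T_1(\pi,\pi')$, we get $h_z(y_+y_-')\ge1$ and $h_z(y_-y_+')\le1$. That is,
$$y_+y_-'\le u(z)\le y_-y_+'.$$
Exchanging $\pi$ and $\pi'$ gives the reverse inequalities. Hence the first inequality in \eqref{eq:max} is almost surely an equality. By strict monotonicity, $\min(S_1',S_2')=S_-'$ almost surely.

If $\pi'$ charged both $\{a_1<a_2\}$ and $\{a_1>a_2\}$, then marks of both kinds would almost surely occur, and we would have $S_-'<\min(S_1',S_2')$. So one of these sets is null. As the two marginals of $\pi'$ agree, $\pi'$ is carried by the diagonal. By symmetry, so is $\pi$.

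\emph{Uniqueness.} Let $(\pi^1,\pi'^1)$ and $(\pi^2,\pi'^2)$ be two solutions, for general $t$ and $z_1,\dots,z_d$. Consider pairs $(\Pi,\Pi')$, where $\Pi$ couples $\pi^1$ with $\pi^2$, and $\Pi'$ couples $\pi'^1$ with $\pi'^2$. Perform the Poisson construction for both solutions at once, with the same points and with marks drawn from $\Pi$ or $\Pi'$, and then apply the functions $F_{z_i}$. This defines a continuous map of the convex compact set of such pairs into itself. The map has a fixed point.

Project this fixed point onto the $i$-th coordinates of the two solutions. The two Poisson processes that contribute have intensities in the proportions $t$ and $1-t$, so the projection solves the system of the diagonal case with $z=z_i$. The $i$-th coordinates therefore agree almost surely, for every $i$. Hence the two solutions coincide.

Since $(\pi',\pi)$ is a solution whenever $(\pi,\pi')$ is, uniqueness gives $\pi=\pi'$. Finally, $u(z)$ is continuous, and the first moment of $\mu_z$ is locally bounded. So any limit of solutions is a solution, and continuity in the parameters follows from uniqueness.
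\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cov}(ii)]
If $\bar f=0$, the variance vanishes because $C_\alpha$ is radial in each variable. Suppose conversely that it vanishes, and put $g=\Delta f/4\pi$. The function $t\mapsto\iint g(z)g(w)c_t(z,w)$ is nonnegative by \eqref{eq:ct} and continuous by Lemma \ref{lem:fix}. It therefore vanishes at $t=1$.

For $t=1$, the laws in Lemma \ref{lem:fix} are consistent by uniqueness. They define a process $(a(z))_{z\in\D}$ that is continuous in probability, and we take a measurable version. Let $S(z)=\sum_jx_ja_j(z)$, where the $a_j$ are independent copies of $a$, and let $S'$ be an independent copy of $S$. Then $(F_z(S(z),S'(z)))_z$ has the same law as $a$. The variable
$$\Xi:=\int_\D g(z)\log\big(S(z)S'(z)+|z|^2\big)\,d^2z$$
has variance $\iint g(z)g(w)c_1(z,w)=0$, so it is almost surely constant.

Let $p$ be conjugate to $q$. Give the positive functions $b$ with $\log b\in L^p(\D)$ the metric $\|\log b-\log b'\|_{L^p}$. Both $a$ and $S$ take values in this separable complete space. Let $\mathcal A$ and $\mathcal S$ be the supports of their laws. The functional $\Xi$ and the map $(s,s')\mapsto F_z(s,s')$ are Lipschitz in this metric.

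If $b\in\mathcal A$ and $y>0$, then $yb\in\mathcal S$. Indeed, for small $\delta>0$ there is a positive probability that exactly one point $x_j$ exceeds $\delta$, that $|x_j-y|<\delta$, and that its mark is within $\delta$ of $b$. The sum $S_\delta$ over the points below $\delta$ is independent of this event. Moreover $\|\log(1+S_\delta/(yb))\|_{L^p}\to0$ almost surely as $\delta\to0$, by dominated convergence.

Fix $b\in\mathcal A$. Then $F_z(yb,b)\in\mathcal A$, and letting $y\to\infty$ gives $1/b\in\mathcal A$. Thus both $yb$ and $1/b$ belong to $\mathcal S$. Consequently the support of $\Xi$ contains
$$\int_\D g(z)\log(y+|z|^2)\,d^2z=-\int_0^\infty\frac{m_f(r)}{y+r}\,dr$$
for every $y>0$. This function of $y$ must be constant, and it tends to zero as $y\to\infty$. By uniqueness for Stieltjes transforms, $m_f=0$. Hence $\bar f$ is constant, and it is zero because $f$ has compact support.
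\end{proof}

\end{document}
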